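\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bS{{\overline S}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\F{{\mathbb F}}
\def\id{{\rm id}}
\def\ad{{\rm ad}}
\def\eps{\varepsilon}
\def\ot{\otimes}

\begin{document}

\title{On the general solution of the pentagon and ten-term relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashaev and Sergeev derived the tetrahedron and four-simplex equations
from two pentagon relations and a ten-term relation, and found particular
solutions in Novikov's $O$-doubles. We describe all invertible solutions
of their system in the algebraic tensor square of any algebra over any
field. They are exactly the images of the canonical elements of certain
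generalized $O$-doubles. For a simple Hopf algebra only the $O$-double
and its mirror image occur.
\end{abstract}

\section{Introduction}

The Yang--Baxter equation has an algebraic theory in quasi-triangular
Hopf algebras \cite{Dri}. No comparable theory is available for its
three-dimensional analog, the tetrahedron equation (TE) \cite{Zam}. One
approach to it, due to Kashaev and Sergeev \cite{KS}, passes through the
pentagon equation (PE).

Let $A\ne0$ be an associative unital algebra over a field $\F$. Tensor
products are algebraic, and subscripts indicate the factors in which an
element is placed. Consider the following system on invertible elements
$S,\bS\in A\ot A$:
\be\label{p1}
S_{12}S_{13}S_{23}=S_{23}S_{12},
\ee
\be\label{p2}
\bS_{23}\bS_{13}\bS_{12}=\bS_{12}\bS_{23},
\ee
\be\label{ten}
\bS_{12}S_{13}\bS_{14}S_{24}\bS_{34}=S_{24}\bS_{34}S_{14}\bS_{12}S_{13}.
\ee
The main theorem of \cite{KS} says that for any solution the elements
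\be\label{RB}
R_{123}=\bS_{13}\Pi_{23}S_{13},\qquad
B_{0123}=\bS_{13}\Pi_{01}\Pi_{23}S_{13},
\ee
where $\Pi$ is the permutation operator, satisfy the TE
\[
R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123}
\]
and the four-simplex equation (FSE), respectively. To obtain solutions
from Hopf algebras, Kashaev and Sergeev replaced the ten-term relation
(\ref{ten}) by the stronger conditions
\be\label{co}
S_{13}\bS_{23}=\bS_{23}S_{13},\quad
S_{12}\bS_{13}\bS_{23}=\bS_{23}S_{12},\quad
S_{23}S_{13}\bS_{12}=\bS_{12}S_{23},
\ee
which hold in Novikov's $O$-double \cite{Nov}. They suggested that the
full system is governed by some more general algebraic structure.

In this paper we find that structure for solutions in $A\ot A$, which
include all solutions on finite-dimensional vector spaces. The main point
is that the ten-term relation always splits, much as in (\ref{co}). It
gives two relations in $A^{\ot3}$,
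\be\label{x1}
\bS_{12}\bS_{13}S_{23}=S_{23}S_{13}\bS_{12}\,(S^{-1}\Theta)_{13},
\ee
\be\label{x2}
\bS_{23}S_{13}S_{12}=(\Theta\bS^{-1})_{13}\,S_{12}\bS_{13}\bS_{23},
\ee
with a common element $\Theta\in A\ot A$, and two commutativity conditions,
\be\label{c1}
[\,\bS_{14}^{-1}S_{13}\bS_{14},\;S_{24}\,]=0,
\ee
\be\label{c2}
[\,S_{14}\bS_{13}S_{14}^{-1},\;\bS_{24}\,]=0.
\ee

\begin{theo}\label{main}
For invertible $S,\bS\in A\ot A$ the following are equivalent:
\begin{itemize}
\item[(i)] equations (\ref{p1})--(\ref{ten}) hold;
\item[(ii)] equations (\ref{p1}), (\ref{p2}), and (\ref{x1})--(\ref{c2})
hold for some invertible $\Theta$;
\item[(iii)] $S$ and $\bS$ are the images of the canonical elements of a
generalized $O$-double $\cD$, defined in Sec.~\ref{dbl}, under a
homomorphism $\cD\to A$.
\end{itemize}
In this case $S$ and $\bS$ have the same tensor rank $n$, and one can take
$\dim\cD=n^3$.
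\end{theo}

The algebra $\cD$ is built from Hopf-algebraic data that make no reference
to $A$. We prove that it never collapses, so every choice of the data gives
solutions of the TE and FSE. Nothing is assumed about semisimplicity or the
characteristic of $\F$. The finiteness of the tensor rank cannot be dropped,
as Example~\ref{bir} shows.

For a single PE the corresponding theorem is known. The canonical element
of a Heisenberg double is a solution \cite{Kas}, and the converse is due to
Baaj and Skandalis \cite{BS} in the unitary case and to Davydov \cite{Dav}
and Militaru \cite{Mil} in the algebraic one. For finite set-theoretic
solutions see \cite{COVV,CJ}. The reduction (\ref{RB}) has been extended to
higher polygon and simplex equations by Dimakis and M\"uller-Hoissen
\cite{DM} and by Mihalache and Mochida \cite{MM}, with an analog of
(\ref{ten}) as a hypothesis. Further solutions of the ten-term relation were
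given by Doliwa and Kashaev \cite{DK} and by Kassotakis \cite{Kss1,Kss2}.
To our knowledge, no description of all compatible pairs was available, even
in finite dimensions.

Section~\ref{pre} collects the facts on Hopf algebras that we need. The
generalized $O$-doubles are constructed in Sec.~\ref{dbl}. In Sec.~\ref{spl}
we show that they account for all solutions. Section~\ref{exs} contains
examples and treats two classes of Hopf algebras explicitly.

\section{Pentagon relation and Hopf algebras}\label{pre}

We write $\Delta(x)=x_{(1)}\ot x_{(2)}$, $\eps$, and $\gamma$ for the
coproduct, counit, and antipode of a Hopf algebra $X$, and put
$X^+=\ker\eps$. A Hopf subalgebra is \emph{normal} if it is stable under the
action $\ad(x)y=x_{(1)}y\gamma(x_{(2)})$. For finite-dimensional $X$ we use
the following results.
\begin{itemize}
\item[(H1)] The antipode is bijective, and there is $\Lambda\ne0$ in $X$ with
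$x\Lambda=\eps(x)\Lambda$ for all $x\in X$ \cite{LS}. Every sub-bialgebra of
$X$ is a Hopf subalgebra.
\item[(H2)] Let $N\subset X$ be a Hopf subalgebra. A left $N$-module with a
left $X$-coaction $\delta$ such that $\delta(am)=\Delta(a)\delta(m)$ for
$a\in N$ is free over $N$. In particular, $X$ is free over $N$ \cite{NZ}.
\item[(H3)] Let $\pi\colon X\to X'$ be a surjection of Hopf algebras. Its space
of coinvariants $\{x\mid x_{(1)}\ot\pi(x_{(2)})=x\ot1\}$ has dimension
$\dim X/\dim X'$ \cite{Sch}.
\end{itemize}
We also need a remark on subspaces $E\subset X$:
\be\label{coid}
E\ne0,\quad\Delta(E)\subset X\ot E\quad\Longrightarrow\quad EX=X.
\ee
Indeed, $x=x_{(1)}\eps(x_{(2)})$ shows that some $x\in E$ has $\eps(x)=1$, and
then $1=x_{(2)}\gamma^{-1}(x_{(1)})\in EX$.

The $j$-th \emph{leg} of a tensor is the smallest subspace of the $j$-th
factor over which the tensor can be written. The \emph{rank} of a tensor with
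two factors is the dimension of either leg. For finite-dimensional Hopf
algebras $H$ and $P$, call an invertible element $S\in H\ot P$
\emph{canonical} if its legs are $H$ and $P$ and
\be\label{can}
(\Delta\ot\id)S=S_{13}S_{23},\qquad(\id\ot\Delta)S=S_{12}S_{13}.
\ee
Such an element identifies $P$ with the dual Hopf algebra $H^*$. Either counit
sends it to $1$, and either antipode sends it to $S^{-1}$.

The first proposition is known \cite{BS,Dav,Mil}. We recall the proof to fix
conventions.

\begin{prop}\label{legs}
Let $S$ and $\bS$ be invertible solutions of (\ref{p1}) and (\ref{p2}), with
legs $H,P$ and $K,Q$, respectively. These legs are unital subalgebras of $A$,
and they are Hopf algebras for which $S$ and $\bS$ are canonical. Moreover,
\be\label{heis}
\Delta(p)S=S(p\ot1),\quad(q\ot1)\bS=\bS\Delta^{\rm op}(q),
\qquad p\in P,\ q\in Q.
\ee
\end{prop}
{\it Proof}. The identities $S_{12}S_{13}=S_{23}S_{12}S_{23}^{-1}$ and
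$S_{13}S_{23}=S_{12}^{-1}S_{23}S_{12}$ give $HH\subset H$ and $PP\subset P$.
So $S$ is algebraic, and its minimal polynomial has a nonzero constant term.
Hence $1\ot1$ and $S^{-1}$ lie in $H\ot P$. Give each leg the coalgebra
structure dual to the algebra structure of the other, so that (\ref{can})
holds. Then $\Delta(p)=S(p\ot1)S^{-1}$ and $\Delta(h)=S^{-1}(1\ot h)S$ are
unital homomorphisms. Thus $H$ and $P$ are dual bialgebras, and $S^{-1}$
supplies the antipodes. The same argument applies to $\bS_{21}$, which solves
(\ref{p1}). Formulae (\ref{heis}) restate (\ref{p1}) and (\ref{p2}).
\hfill$\square$

\begin{prop}\label{norm}
Let a finite-dimensional Hopf algebra $\Gamma$ be generated by normal Hopf
subalgebras $P$ and $Q$, and put $N=P\cap Q$. Then multiplication
$P\ot_NQ\to\Gamma$ is bijective, and $\dim\Gamma=\dim P\dim Q/\dim N$. The
commutators
\[
\{p,q\}=p_{(1)}q_{(1)}\gamma(p_{(2)})\gamma(q_{(2)}),\qquad p\in P,\ q\in Q,
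\]
lie in $N$. If $N=\F$, then $P$ and $Q$ commute.
\end{prop}
{\it Proof}. Since $qp=(\ad(q_{(1)})p)\,q_{(2)}$, we have $\Gamma=PQ$. The Hopf
algebra $\Gamma/P^+\Gamma$ has dimension $\dim\Gamma/\dim P$ by (H2). The
coinvariants of the projection onto it contain $P$, so they equal $P$ by (H3).
The restriction of this projection to $Q$ is surjective and has coinvariants
$N$. Now (H3) gives the dimension formula, and (H2) shows that $P\ot_NQ$ has
the same dimension. Next,
\[
\{p,q\}=(\ad(p)q_{(1)})\,\gamma(q_{(2)})=p_{(1)}\,\ad(q)\gamma(p_{(2)})
\in Q\cap P.
\]
The last statement follows from $pq=\{p_{(1)},q_{(1)}\}q_{(2)}p_{(2)}$.
\hfill$\square$

\section{Generalized $O$-doubles}\label{dbl}

A \emph{double datum} consists of finite-dimensional Hopf algebras $\cH$ and
$\Gamma$, Hopf subalgebras $H,K\subset\cH$ and $P,Q\subset\Gamma$, canonical
elements $S\in H\ot P$ and $\bS\in K\ot Q$, and invertible elements
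$\Theta,\Xi\in\cH\ot\Gamma$. With $C=H\cap K$ and $N=P\cap Q$, the axioms are
as follows.
\begin{itemize}
\item[(D1)] $H$ and $K$ are normal and generate $\cH$, while $P$ and $Q$ are
normal and generate $\Gamma$.
\item[(D2)] The pairings defined by $S$ and $\bS$ both restrict to
$\eps\ot\eps$ on $C\ot N$.
\item[(D3)] Conditions (\ref{c1}) and (\ref{c2}) hold in
$\cH\ot\cH\ot\Gamma\ot\Gamma$.
\item[(D4)] $\Theta\in C\ot\Gamma$, $\Xi\in\cH\ot N$, and
\[
(\Delta\ot\id)\Theta=\Theta_{13}\Theta_{23},\qquad
(\id\ot\Delta)\Xi=\Xi_{12}\Xi_{13},\qquad S=\Theta\bS^{-1}\Xi.
\]
\end{itemize}
The last equality can also be written as $\bS=\Xi S^{-1}\Theta$. It implies
\be\label{UU}
\Theta\bS^{-1}=S\,\Xi^{-1}\in K\ot P,\qquad
S^{-1}\Theta=\Xi^{-1}\bS\in H\ot Q.
\ee

The \emph{generalized $O$-double} $\cD$ of the datum is generated by the
algebras $\cH$ and $\Gamma$, subject to four \emph{exchange relations}: these
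are (\ref{p1}), (\ref{p2}), (\ref{x1}), and (\ref{x2}), read in
$\cH\ot\cD\ot\Gamma$. Its canonical elements are the images of $S$ and $\bS$
in $\cD\ot\cD$.

We use two symmetries. The \emph{mirror} symmetry, noted in \cite{KS}, is
\[
(S,\bS,\Theta,\Xi)\mapsto(\bS_{21},S_{21},\Xi_{21},\Theta_{21}),\qquad
\cH\leftrightarrow\Gamma,\quad H\leftrightarrow Q,\quad K\leftrightarrow P.
\]
The \emph{reversal} replaces all products and coproducts by the opposite ones
and acts by
\[
(S,\bS,\Theta,\Xi)\mapsto(\bS,S,\Theta,\Xi),\qquad
H\leftrightarrow K,\quad P\leftrightarrow Q.
\]
Up to renumbering the factors, each symmetry interchanges (\ref{p1}) with
(\ref{p2}) and preserves (\ref{ten}). Each also interchanges (\ref{c1}) with
(\ref{c2}), after a conjugation in the case of the mirror. So both act on
double data. The reversal interchanges (\ref{x1}) and (\ref{x2}). The mirror
image of (\ref{x1}) is
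\be\label{mx1}
S_{23}S_{13}\bS_{12}=\bS_{12}\bS_{13}S_{23}\,(\bS^{-1}\Xi)_{13}.
\ee
By (\ref{UU}), this differs from (\ref{x1}) only by an invertible multiplier in
the factors 1 and 3. The same is true for (\ref{x2}).

\begin{prop}\label{dims}
In a double datum, $N$ is the space of coinvariants of both restriction maps
$\pi_P\colon P=H^*\to C^*$ and $\pi_Q\colon Q=K^*\to C^*$. Thus $P$ and $Q$ are
extensions with the same kernel $N$ and the same quotient $C^*$. They have a
common dimension $n=\dim N\dim C$, and $\dim\cH\,\dim\Gamma=n^3$.
\end{prop}
{\it Proof}. By (D2), $N$ consists of coinvariants of $\pi_Q$, so
$\dim N\dim C\le\dim Q$ by (H3). Let $\pi\colon\Gamma\to\Gamma/P^+\Gamma$ be
the projection. We have $(\id\ot\eps)\Xi=1$ by (D4), so (\ref{UU}) gives
\be\label{piS}
(\id\ot\pi)\bS=(\id\ot\pi)\Theta.
\ee
The left side has rank $\dim Q/\dim N$ by the proof of Proposition~\ref{norm},
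and the right side has its first leg in $C$. Hence $\dim N\dim C=\dim Q$, and
$N$ is the whole space of coinvariants. Reversal gives the same for $P$.
Finally, $\dim\cH\dim\Gamma=(n^2/\dim C)(n^2/\dim N)=n^3$.
\hfill$\square$

\begin{prop}\label{rho}
For a double datum there is an algebra homomorphism
$\rho\colon\Gamma\to\Gamma\ot\Gamma$ such that $\rho(p)=p\ot1$ for $p\in P$ and
\be\label{Y}
(\id\ot\rho)\bS=Y_{123},\qquad Y_{123}=S_{13}\bS_{12}S_{13}^{-1}\Theta_{13}.
\ee
\end{prop}
{\it Proof}. Write $S=\sum h_i\ot p^i$ in dual bases. Then
\be\label{adj}
S(k\ot1)S^{-1}=\sum\ad(h_i)k\ot p^i,\qquad k\in K.
\ee
So $Y\in K\ot Q\ot\Gamma$, and (\ref{Y}) defines a linear map
$\rho\colon Q\to Q\ot\Gamma$ with $\rho(1)=1\ot1$. Applying $\Delta$ to the
first factor of $Y$, and calling its two copies $0$ and $1$, we get
\[
S_{03}\bS_{02}\,(S_{13}\bS_{12}S_{13}^{-1})\,(S^{-1}\Theta)_{03}\,\Theta_{13}.
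\]
By (\ref{c2}), the first bracket commutes with $Q$ placed in the factor 3. By
(\ref{UU}), it therefore commutes with the second bracket. The product equals
$Y_{023}Y_{123}$, which means that $\rho$ is multiplicative on $Q$.

Let $r\colon K=Q^*\to N^*$ be the restriction map. It equals $\eps$ on $C$ by
(D2). Since $\ad(h)k=\{h,k_{(1)}\}k_{(2)}$ and the commutators lie in $C$, we
have $r(\ad(h)k)=\eps(h)r(k)$. Thus $r$, applied to the first factor, sends
$Y_{123}$ and $\bS_{12}$ to the same element. In other words, $\rho(a)=a\ot1$
for $a\in N$. By Proposition~\ref{norm}, the formula
$\rho(pq)=(p\ot1)\rho(q)$ now defines a linear map on $\Gamma$.

Condition (\ref{c1}) also says that $S_{13}$ commutes with
$\bS_{14}S_{24}\bS_{14}^{-1}$. Hence for $p\in P$, placed in the factor 2,
\[
Y_{123}\,p_2\,Y_{123}^{-1}
=S_{13}\bS_{12}\,p_2\,\bS_{12}^{-1}S_{13}^{-1}
=\bS_{12}\,p_2\,\bS_{12}^{-1}.
\]
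Multiplying by $Y_{123}$ on the right and pairing the first factor with
$q\in Q$, we obtain
$\rho(q)(p\ot1)=(\ad(q_{(1)})p\ot1)\rho(q_{(2)})=\rho(qp)$. So $\rho$ is
multiplicative on $\Gamma$.
\hfill$\square$

\begin{prop}\label{pbw}
For every double datum, multiplication $\cH\ot\Gamma\to\cD$ is bijective. In
particular, $\dim\cD=n^3$.
\end{prop}
{\it Proof}. Let $T_1$ and $T_2$ be the tensor algebras of the vector spaces
$H\oplus K$ and $P\oplus Q$. Let $I_1$ and $I_2$ be the kernels of the natural
surjections $T_1\to\cH$ and $T_2\to\Gamma$. Denote by $T$ the algebra generated
by $T_1$ and $T_2$ subject only to the exchange relations, so that
$\cD=T/(I_1,I_2)$. Up to the order of multiplication, both symmetries preserve
the linear span of the defining relations of $T$.

Pair the first factor of (\ref{p1}) with $g\in P$, or that of (\ref{x1}) with
$g\in Q$. In both cases the result is $\Delta(g)S=S\rho(g)$. Write
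$\rho(g)=g'\ot g''$, with summation implied. By the antipode axiom, these
relations are linearly equivalent to
\be\label{rule}
\sum_i g\,h_i\ot p^i=
\sum_i h_i\,g_{(1)}'\ot\gamma^{-1}(g_{(2)})\,p^i\,g_{(1)}''.
\ee
We claim that
\be\label{inP}
g_{(1)}'\ot\gamma^{-1}(g_{(2)})\,x\,g_{(1)}''\in\Gamma\ot P,\qquad x\in P.
\ee
This is clear for $g\in P$. For $g\in Q$, formulae (\ref{UU}) and (\ref{Y})
give $Y_{123}\bS_{13}^{-1}\in K\ot Q\ot P$. Thus
$\rho(g)=\omega(g_{(1)})(1\ot g_{(2)})$ for a linear map
$\omega\colon Q\to Q\ot P$. The claim follows, because
$\gamma^{-1}(q_{(2)})\,y\,q_{(1)}=\ad(\gamma^{-1}q)y\in P$ for $q\in Q$ and
$y\in P$.

Consequently, (\ref{rule}) is exactly a rewriting rule $P\ot H\to H\ot P$ or
$Q\ot H\to H\ot Q$. Both rules are bijective, since the relations can also be
solved for the products $hg$. This is evident for (\ref{p1}), and for
(\ref{x1}) it is the mirror image of what we have just proved. Reversal gives
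bijective rules for $K$. These rules have no overlaps, in either direction, so
by the diamond lemma \cite{Ber} both multiplication maps $T_1\ot T_2\to T$ and
$T_2\ot T_1\to T$ are bijective.

For arbitrary $g\in\Gamma$ put
\[
\Omega(g)=\bigl(x\mapsto\gamma^{-1}(g_{(2)})\,x\,g_{(1)}''\bigr)\ot g_{(1)}'
\in{\rm End}(\Gamma)^{\rm op}\ot\Gamma.
\]
This is a homomorphism by Proposition~\ref{rho}. By (\ref{inP}), the
endomorphisms involved preserve $P$ when $g$ lies in $P$ or $Q$, and hence for
all $g$. Restricting them to $P$ and transposing, we get a homomorphism
$\widetilde\Omega\colon\Gamma\to{\rm End}(H)\ot\Gamma$. Rule (\ref{rule})
rewrites $gh$ as $\widetilde\Omega(g)(h\ot1)$. By induction on the degree, for
$w\in T_2$ the element $wh\in H\ot T_2$ has image
$\widetilde\Omega(\overline w)(h\ot1)$ in $H\ot\Gamma$, where $\overline w$ is
the image of $w$ in $\Gamma$.

It follows that $I_2^{\le d}H\subset HI_2^{\le d}$, where $I_2^{\le d}$
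consists of the elements of $I_2$ of degree at most $d$. These two spaces have
the same finite dimension, so $I_2H=HI_2$. The symmetries give $I_2K=KI_2$,
$I_1P=PI_1$, and $I_1Q=QI_1$. Therefore $I_1\ot T_2+T_1\ot I_2$ is a two-sided
ideal of $T$, and the quotient $\cD$ is $\cH\ot\Gamma$.
\hfill$\square$

\begin{prop}\label{suff}
Relations (\ref{x1})--(\ref{c2}) imply (\ref{ten}). Hence the canonical
elements of a generalized $O$-double solve (\ref{p1})--(\ref{ten}).
\end{prop}
{\it Proof}. Relation (\ref{ten}) is equivalent to
\be\label{Z}
S_{24}^{-1}\bS_{12}S_{13}\bS_{14}S_{24}
=\bS_{34}S_{14}\bS_{12}S_{13}\bS_{34}^{-1}.
\ee
Introduce
\be\label{XY}
\begin{array}{ll}
X=\bS_{14}^{-1}S_{13}\bS_{14},\quad&Y=S_{24}^{-1}\bS_{12}\bS_{14}S_{24},\\[1mm]
X'=S_{14}\bS_{12}S_{14}^{-1},\quad&Y'=\bS_{34}S_{14}S_{13}\bS_{34}^{-1}.
\end{array}
\ee
The left side of (\ref{Z}) is $YX$ by (\ref{c1}), and the right side is $X'Y'$
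by (\ref{c2}). Relations (\ref{x1}) and (\ref{x2}) read $Y=X'\Theta_{14}$ and
$Y'=\Theta_{14}X$. So both sides equal $X'\Theta_{14}X$.
\hfill$\square$

\medskip
This proves (ii)$\Rightarrow$(i) in Theorem~\ref{main}. The implication
(iii)$\Rightarrow$(ii) holds by the definition of $\cD$.

\section{Splitting of the ten-term relation}\label{spl}

Let now $S,\bS\in A\ot A$ be any invertible solution of
(\ref{p1})--(\ref{ten}), and let $H,P,K,Q$ be the Hopf algebras of
Proposition~\ref{legs}. The coproducts of $P$ and $Q$ need not agree on their
intersection in $A$. We get around this by a construction in the manner of
Faddeev, Reshetikhin, and Takhtajan \cite{RTF}.

\begin{prop}\label{lift}
There are bialgebras $\cH$ and $\Gamma$, generated by sub-bialgebras $H,K$ and
$P,Q$, respectively, such that:
\begin{itemize}
\item[(a)] the inclusions of $H,K,P,Q$ into $A$ extend to algebra homomorphisms
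$\cH\to A$ and $\Gamma\to A$;
\item[(b)] relation (\ref{ten}) holds in $\cH\ot A\ot A\ot\Gamma$;
\item[(c)] the intersections $C=H\cap K\subset\cH$ and
$N=P\cap Q\subset\Gamma$ satisfy (D2).
\end{itemize}
\end{prop}
{\it Proof}. The free product $P*Q$ is a bialgebra. In $A^{\ot3}\ot(P*Q)$ write
(\ref{ten}) as $u=v$, where
\[
u=\bS_{14}S_{24}\bS_{34},\qquad
v=(\bS_{12}S_{13})^{-1}\,S_{24}\bS_{34}S_{14}\,(\bS_{12}S_{13}).
\]
By (\ref{can}), the coproduct in the last factor sends $u$ to
$u_{1234}u_{1235}$, and the counit sends it to $1$. The same holds for $v$.
Hence the last leg of $u-v$ is a coideal. Let $\Gamma$ be the quotient of $P*Q$
by the ideal it generates. By (\ref{ten}), the natural map $P*Q\to A$ factors
through $\Gamma$. In particular, $P$ and $Q$ embed into $\Gamma$.

Next, in $(H*K)\ot A\ot A\ot\Gamma$ write (\ref{ten}) as
\[
\bS_{12}S_{13}\bS_{14}
=(S_{24}\bS_{34})\,S_{14}\bS_{12}S_{13}\,(S_{24}\bS_{34})^{-1}.
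\]
The same argument, applied to the first factor, gives a quotient bialgebra
$\cH$ of $H*K$. The map $H*K\to A$ factors through $\cH$ by the definition of
$\Gamma$. This proves (a) and (b).

Consider the homomorphism $H*K\to N^*$ which is the counit on $H$ and the
restriction map on $K=Q^*$. It turns the defining relation of $\cH$ into
$\Delta(a)S=S(a\ot1)$ for $a\in N$. This holds by (\ref{heis}), as
$N\subset P$. So the homomorphism factors through $\cH$, and its two
descriptions agree on $C$. That is (D2) for $\bS$. With the roles of $H$ and $K$
interchanged, the relation becomes $(a\ot1)\bS=\bS\Delta^{\rm op}(a)$, which
holds as $N\subset Q$. This gives (D2) for $S$.
\hfill$\square$

\medskip
Fix such $\cH$ and $\Gamma$. We use only the properties listed in
Proposition~\ref{lift}, and both symmetries preserve them.

Read (\ref{Z}) and (\ref{XY}) in $\cH\ot A\ot A\ot\Gamma$, and let $Z$ be the
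common value of the two sides of (\ref{Z}). The left side has its third leg in
$P$, and the right side has its second leg in $Q$. Therefore
\[
Z\in\cH\ot Q\ot P\ot\Gamma.
\]
Applying the counits of $Q$ and $P$ in the factors 2 and 3, we find
\be\label{Th}
\eps_3(Z)=Y\in K\ot Q\ot\Gamma,\quad
\eps_2(Z)=Y'\in H\ot P\ot\Gamma,\quad
\Theta:=\eps_2\eps_3(Z)\in C\ot\Gamma.
\ee
The first inclusion says that $\rho(q)=S^{-1}\Delta(q)S$, computed in
$A\ot\Gamma$, defines a homomorphism $Q\to Q\ot\Gamma$ with
$Y=(\id\ot\rho)\bS$. Put $\varphi=(\eps\ot\id)\rho\colon Q\to\Gamma$. Then
$\Theta=(\id\ot\varphi)\bS$, so $\Theta$ is invertible and
$(\Delta\ot\id)\Theta=\Theta_{13}\Theta_{23}$. Since $\Theta\in C\ot\Gamma$,
the map $\varphi$ factors through the restriction $\pi_Q\colon Q\to C^*$.

The next proposition is the main step of the proof.

\begin{prop}\label{key}
The subalgebras $H$ and $Q$ of $A$ have only the scalars in common.
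\end{prop}
{\it Proof}. Take $\Lambda\in Q$ as in (H1). Let $E\subset P$ be the second leg
of the nonzero element $W=S(\Lambda\ot1)\in A\ot\Gamma$. We shall prove that
$E=P$. Since $(\id\ot\Delta)W=S_{12}W_{13}$, we have $\Delta(E)\subset P\ot E$,
and so $EP=P$ by (\ref{coid}).

For $q\in Q$ we have $\Delta(q)W=S\rho(q)(\Lambda\ot1)=W(1\ot\varphi(q))$.
Consequently,
\[
(1\ot q)W=(\gamma(q_{(1)})\ot1)\,W\,(1\ot\varphi(q_{(2)})).
\]
If $q$ is a coinvariant of $\pi_Q$, the right side is $(\gamma(q)\ot1)W$. Then
$qE\subset E$, and $q\in qP=qEP\subset P$. Thus all coinvariants lie in $N$.
The converse inclusion is part of (D2). By (H3) we get $\dim Q=\dim N\dim C$,
and reversal gives the same formula for $P$. So far we have
\be\label{NE}
NE\subset E,\qquad\dim P=\dim N\dim C.
\ee

Now consider $\overline W=\bS(\Lambda\ot1)$, with second leg
$\overline E\subset Q$. As before, $\overline EQ=Q$. By (\ref{heis}),
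$\overline W(1\ot q)=(q\ot1)\overline W$, so $\overline EQ\subset\overline E$.
Hence $\overline E=Q$, that is, the map $k\mapsto k\Lambda$ is injective on
$K$. In particular, it is injective on $C$. For the restriction map
$\pi_P\colon P\to C^*$ we have $(\id\ot\pi_P)W=\sum c_j\Lambda\ot c^j$, where
$c_j$ and $c^j$ are dual bases of $C$ and $C^*$. It follows that
$\pi_P(E)=C^*$.

By (\ref{NE}) and (H2), $E$ is a free $N$-module. Its rank is $\dim E/N^+E$.
This is at least $\dim C$, because $\pi_P$ vanishes on $N^+E$ by (D2). Thus
$\dim E\ge\dim N\dim C=\dim P$, and $E=P$.

Equivalently, $h\mapsto h\Lambda$ is injective on $H$. Let $x\in H\cap Q$, and
let $\eps(x)$ be its counit in $Q$. Then $x-\eps(x)1$ lies in $H$ and
annihilates $\Lambda$, so it vanishes.
\hfill$\square$

\begin{prop}\label{nec}
The objects constructed above, with $\Xi=\bS\Theta^{-1}S$, form a double datum.
The exchange relations hold in $\cH\ot A\ot\Gamma$.
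\end{prop}
{\it Proof}. By (\ref{XY}),
\[
Y^{-1}Z=S_{24}^{-1}XS_{24}.
\]
The left side has its second leg in $Q$, since $Y^{-1}=(\id\ot\rho)\bS^{-1}$.
The right side has its second leg in $H$. By Proposition~\ref{key} this leg is
scalar. Applying the counit of $H$ to it, we get $S_{24}^{-1}XS_{24}=X$. This
is (\ref{c1}), as an identity in $\cH\ot H\ot P\ot\Gamma$. Reversal gives
(\ref{c2}), so (D3) holds.

As in Proposition~\ref{suff}, it follows that $Z=YX=X'Y'$. Applying $\eps_2$ to
the first expression and $\eps_3$ to the second, we obtain $Y'=\Theta_{14}X$
and $Y=X'\Theta_{14}$. These are (\ref{x2}) and (\ref{x1}). The other two
exchange relations hold by assumption.

The element $X'=Y\Theta_{14}^{-1}$ has its first leg in $K$, so
$\ad(H)K\subset K$ by (\ref{adj}). Hence $HK\subset KH$, and $\cH=KH$ is
finite-dimensional. Multiplication $m\colon K\ot H\to\cH$ is a surjective
coalgebra map with convolution inverse $k\ot h\mapsto\gamma(h)\gamma(k)$.
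Composition with $m$ embeds the convolution algebra ${\rm End}(\cH)$ into the
finite-dimensional algebra ${\rm Hom}(K\ot H,\cH)$ and sends $\id$ to $m$. So
$\id$ is invertible, $\cH$ is a Hopf algebra, and $K$ is normal in it. The
symmetries give the rest of (D1). Here normality is unaffected by reversal,
since the antipode is an isomorphism $\cH\to\cH^{\rm op,cop}$ preserving Hopf
subalgebras.

Finally, apply the construction (\ref{Th}) to the mirror solution. It produces
an invertible element $\Xi\in\cH\ot N$ with
$(\id\ot\Delta)\Xi=\Xi_{12}\Xi_{13}$, for which (\ref{mx1}) holds. Comparison
with (\ref{x1}) gives $\bS^{-1}\Xi=\Theta^{-1}S$. This proves (D4), and (D2) is
part of Proposition~\ref{lift}.
\hfill$\square$

\medskip
By Proposition~\ref{nec}, the maps $\cH\to A$ and $\Gamma\to A$ define a
homomorphism $\cD\to A$ that sends the canonical elements to $S$ and $\bS$.
Together with Propositions~\ref{dims} and \ref{pbw}, this completes the proof of
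Theorem~\ref{main}.

\section{Examples and special cases}\label{exs}

\begin{exam}\label{odb}
\rm
Take any finite-dimensional Hopf algebra $\cH=H=K$. Let $\Gamma=H^*\ot H^*$,
with $P$ and $Q$ its two factors, and put $\Theta=S\bS$, $\Xi=1$. The axioms
hold because $P$ and $Q$ commute. Relations (\ref{x1}) and (\ref{x2}) reduce to
the last two relations in (\ref{co}), and $\cD$ is the $O$-double used in
\cite{KS}.
\end{exam}

\begin{prop}\label{simple}
Let $S,\bS$ be an invertible solution of (\ref{p1})--(\ref{ten}), and suppose
that the Hopf algebra $P$ has no normal Hopf subalgebras other than $\F$ and
$P$. Then $(S,\bS)$ or $(\bS_{21},S_{21})$ comes from an $O$-double, and so
satisfies (\ref{co}).
\end{prop}
{\it Proof}. Take the double datum of the solution. Since $N$ is normal in $P$,
Proposition~\ref{dims} gives $N=\F$ or $C=\F$. After a mirror transformation we
may assume $N=\F$. Then $\dim C=n$, so $\cH=H=K$, and $\Gamma=P\ot Q$ by
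Proposition~\ref{norm}. Axiom (D4) forces $\Xi=1$ and $\Theta=S\bS$. This is
Example~\ref{odb}.
\hfill$\square$

\begin{exam}\label{grp}
\rm
Let a finite group $L$ act on a finite group $G$ by automorphisms. Let
$\partial\colon G\to L$ be a surjective homomorphism with
$\partial(l\triangleright x)=l\,\partial(x)\,l^{-1}$, that is, a surjective
precrossed module. The elements $x^{-1}\partial(x)$ form a normal subgroup
$\overline G$ of $G\rtimes L$, namely the kernel of $xl\mapsto\partial(x)l$.
Let $\Gamma,P,Q$ be the group algebras of $G\rtimes L$, $G$, $\overline G$. Let
$\cH$ be the algebra of functions on the group
\[
\{(x,y)\in G\times\overline G\mid y\in G\,\partial(x)\},
\]
with $H$ and $K$ the functions of $x$ alone and of $y$ alone. Regard elements of
$\cH\ot\Gamma$ as $\Gamma$-valued functions, and put
\[
S=x,\qquad\bS=y,\qquad\Theta=\partial(x),\qquad\Xi=y\,\partial(x)^{-1}x.
\]
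Here $C$ is the algebra of functions on $L$, $N$ is spanned by $\ker\partial$,
and $\Xi$ takes values in $\ker\partial$. As $\cH$ is commutative, (D1)--(D4)
follow at once.

The same data give a solution on the set $G$ itself. With
$\lambda_x(y)=\partial(x)\triangleright y$, put
\[
S(x,y)=(x,xy),\qquad\bS(x,y)=(x,\lambda_x(x^{-1}y)).
\]
Both sides of (\ref{p2}) send $(x,y,z)$ to
$(x,\lambda_x(x^{-1}y),\lambda_y(y^{-1}z))$. Both sides of (\ref{ten}) send
$(x,y,z,w)$ to
\[
\bigl(x,\ \lambda_x(x^{-1}y),\ xz,\ \lambda_x(x^{-1}y\,\lambda_z(z^{-1}w))\bigr).
\]
The two group laws underlying $S$ and $\bS^{-1}$ form a bi-skew brace in the
sense of \cite{Chi}. For $G={\mathbb Z}/6$, with $L=\{\pm1\}$ acting by sign and
$\partial(x)=(-1)^x$, the tetrahedron map is
\[
R(x,y,z)=(x,\ x+z,\ (-1)^x(y-x)).
\]
In this case $G$ is cyclic and $\overline G$ is the symmetric group of order
six, so $P$ and $Q$ are not even isomorphic. Nor do they commute. Relations
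(\ref{co}) would force $P$ and $Q$ to commute, and their mirror image would
force $P=Q$. Thus ordinary $O$-doubles do not suffice, already in dimension six.
\end{exam}

\begin{prop}\label{centre}
Let $G$ be a finite group with trivial center. Then every double datum with
$P=\F G$ is one of those in Example~\ref{grp}.
\end{prop}
{\it Proof}. For $h\in H$ put $\alpha(h)=\bS^{-1}(h\ot1)\bS$, which lies in
$H\ot Q$ by normality. The formula
$(\id\ot\Delta)\alpha(h)=\bS_{13}^{-1}\alpha(h)_{12}\bS_{13}$ shows that the
second legs of these elements span a subcoalgebra of $Q$. It generates a Hopf
subalgebra $Q_1$, which commutes with $P$ by (\ref{c1}). So $Q_1\cap N$ is a
central Hopf subalgebra of $\F G$, and equals $\F$. By Proposition~\ref{dims}
and (H3), $\pi_Q$ is injective on $Q_1$. On the other hand,
$(\id\ot\pi_Q)\bS\in C\ot C^*$ and $H$ is commutative, so
$(\id\ot\pi_Q)\alpha(h)=h\ot1$. Hence $\alpha(h)=h\ot1$. Thus $H$ commutes with
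$K$, and $C$ is central in $\cH$.

The condition on $\Xi=\bS\Theta^{-1}S$ in (D4) now becomes
$(\id\ot\Delta)\Theta=\Theta_{12}\Theta_{13}$. The quotient $C^*$ of $\F G$ is a
group algebra $\F L$, and $\pi_P$ comes from a surjection
$\partial\colon G\to L$. So $\Theta=\sum_l\delta_l\ot\theta(l)$, where the
$\delta_l$ are delta functions and $\theta$ is a homomorphism from $L$ to the
group-like elements of $\Gamma$. By (\ref{UU}), $Q\subset P\,\theta(L)$, so
$\Gamma=P\,\theta(L)$. Since $\dim\Gamma=|G||L|$, we can identify $\Gamma$ with
the group algebra of $G\rtimes L$.

Again by (\ref{UU}), $Q$ contains the $|G|$ elements $x^{-1}\partial(x)$, and
is therefore spanned by them. Normality of $Q$ gives
$\partial(l\triangleright x)=l\,\partial(x)\,l^{-1}$. By (\ref{piS}), $\pi_Q$
is induced by the projection $G\rtimes L\to L$. Hence $\cH=H\ot_CK$ is the
function algebra of Example~\ref{grp}.
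\hfill$\square$

\begin{exam}\label{bir}
\rm
According to \cite[Example 1]{KS}, the field automorphisms
\[
(Sf)(x,y)=f\Bigl(xy,\ \frac{y(1-x)}{1-xy}\Bigr),\qquad\bS=S^{-1},
\]
solve (\ref{p1})--(\ref{ten}). The automorphism $X=S_{14}S_{13}S_{14}^{-1}$ of
${\mathbb C}(x_1,\dots,x_4)$ fixes $x_2$. It sends $x_4$ to $v+x_3u(1-v)$,
where $u=x_1x_4$ and $v=x_4(1-x_1)/(1-x_1x_4)$. Thus $S_{24}X(x_2)=x_2x_4$
differs from $XS_{24}(x_2)=x_2X(x_4)$, and (\ref{c1}) fails. So
Theorem~\ref{main} does not extend to operators of infinite tensor rank.
\end{exam}

\section{Summary}

For invertible elements of finite tensor rank satisfying the two pentagon
relations, the ten-term relation is equivalent to (\ref{x1})--(\ref{c2}). The
solutions of the system (\ref{p1})--(\ref{ten}) are exactly the representations
of generalized $O$-doubles, just as the solutions of one PE are the
representations of Heisenberg doubles. Every double datum gives an algebra of
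dimension $n^3$, and hence solutions (\ref{RB}) of the TE and FSE. The data have
been listed explicitly for simple Hopf algebras and for group algebras of
finite groups with trivial center.

We have not described the solutions of infinite rank, such as the birational
ones, nor the compatible pairs for the higher polygon equations of
\cite{DM,MM}.

\end{document}
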